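\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pg}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\bf EDGE-PRESERVING MAPS BETWEEN PANTS GRAPHS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We show that every edge-preserving map between pants graphs comes from an embedding of surfaces, provided that each component of the domain surface has complexity at least 2 and is not a 2-holed torus. No injectivity is assumed, the target is arbitrary, and the exceptions are necessary. Moreover, the pants graph is exhausted by finite subgraphs with the same property.
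\end{abstract}

\section{Introduction and main results}
\label{intro}

Graphs built from the curves on a surface tend to remember the surface: a map between two of them that respects enough structure usually comes from a map of surfaces. One may ask how little structure suffices, and on how small a part of the graph the map needs to be defined. We study both questions for the pants graph $\pg(\Sigma)$.

The basic examples are as follows (see Section \ref{defs} for definitions). Let $Q$ be a multicurve on $\Sigma_2$, and let $h$ be a homeomorphism from $\Sigma_1$ onto the union of those components of $\Sigma_2-Q$ that are not pairs of pants. Then $v\mapsto h(v)\cup Q$ embeds $\pg(\Sigma_1)$ in $\pg(\Sigma_2)$. We say that this map is \emph{induced} by the $\pi_1$-injective embedding $h:\Sigma_1\to\Sigma_2$, or simply that it is an \emph{induced map}. Margalit \cite{margalit} proved that automorphisms of pants graphs are induced, and Aramayona extended this to maps that are injective on the star of each vertex:

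\begin{theorem}[\cite{aramayona}, Theorem C]
\label{javier}
If all components of $\Sigma_1$ have complexity at least 2, then every locally injective simplicial map $\pg(\Sigma_1)\to\pg(\Sigma_2)$ is induced.
\end{theorem}

Later work has reduced the domain while assuming injectivity. Maungchang \cite{maung1} in genus zero, and Hern\'andez Hern\'andez, Leininger and Maungchang \cite{HLM} for all connected surfaces of complexity at least 2, found a finite subgraph on which every \emph{injective} simplicial map to a pants graph extends to an induced map. In genus zero, Maungchang \cite{maung2} also exhausted the pants graph by such subgraphs.

Our purpose is to remove injectivity from all of these statements. A map between the vertex sets of two graphs is \emph{edge-preserving} if it sends adjacent vertices to adjacent vertices; in other words, it is a graph homomorphism.

\begin{thma}
Let $\Sigma_1$ be a compact orientable surface, each of whose components has complexity at least 2 and is not a 2-holed torus. Then, for any compact orientable surface $\Sigma_2$, every edge-preserving map $\pg(\Sigma_1)\to\pg(\Sigma_2)$ is induced by a $\pi_1$-injective embedding $\Sigma_1\to\Sigma_2$.
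\end{thma}

The hypothesis on $\Sigma_1$ is sharp. The pants graphs of the 4-holed sphere, the 1-holed torus and the 2-holed torus are 3-colourable, so each of them admits an edge-preserving map onto a triangle; see Lemma \ref{colour} and Corollary \ref{sharp}.

The conclusion of Theorem A already holds on finite subgraphs, and these can be chosen independently of the target.

\begin{thmb}
Let $\Sigma_1$ be as in Theorem A. There are finite subgraphs $X_1\subset X_2\subset\cdots$, with union $\pg(\Sigma_1)$, such that for every $n$ and every compact orientable surface $\Sigma_2$, each edge-preserving map $X_n\to\pg(\Sigma_2)$ is the restriction of an induced map.
\end{thmb}

For 2-holed tori some injectivity has to be assumed, but it is enough to assume it at a single vertex.

\begin{thmc}
Suppose only that all components of $\Sigma_1$ have complexity at least 2. Let $u_0$ be a pants decomposition of $\Sigma_1$ that has no separating curve in any 2-holed torus component. Then Theorems A and B hold for those edge-preserving maps that are injective on the neighbours of $u_0$ lying in their domain.
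\end{thmc}

In particular, the pants graph of every connected surface of complexity at least 2 is exhausted by finite subgraphs that are rigid in the sense of \cite{HLM}. To our knowledge, this was previously known only in genus zero. Unlike those of \cite{HLM,maung1,maung2}, our subgraphs come from compactness arguments and are not explicit.

\bigskip

\noindent{\bf Remark.} For curve graphs, rigidity of edge-preserving maps is due to Hern\'andez Hern\'andez \cite{HH} and Irmak \cite{irmak1,irmak2}. In those results the complexity of the target does not exceed that of the domain. No such restriction is needed here.

\bigskip

The difficulty is that an edge-preserving map may fold a Farey graph along any collection of its edges, and may send different Farey graphs into the same one. In Section \ref{objects} we show that no folding occurs in complexity 2 as soon as one admissible 5-tuple has admissible image. In Section \ref{colourings} we show that a map under which all these 5-tuples degenerate produces a 3-colouring of its domain, and that the pants graphs of the 5-holed sphere and of the closed surface of genus 2 have no 3-colouring. In Section \ref{proofA} we deduce local injectivity, so that Theorem A follows from Theorem \ref{javier}. Theorem B is proved in Section \ref{proofB}. Both proofs are written so as to give Theorem C as well.

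The use of Farey graphs and of short tuples of vertices goes back to \cite{margalit} and \cite{aramayona}. Our blocks are modelled on the finite rigid sets of \cite{maung1} and \cite{HLM}, and the idea of enlarging a rigid set by overlapping translates comes from \cite{AL} and \cite{maung2}. Related work includes the extension of Aramayona's theorem to multicurve graphs \cite{EF} and the study of colourings of curve graphs \cite{GGV}.

\section{Definitions and basic results}
\label{defs}

\subsection{Surfaces, pants graphs and strata.}

Surfaces are compact and orientable, and all their components have negative Euler characteristic. Homeomorphisms may reverse orientation. We write $S_{g,b}$ for the connected surface of genus $g$ with $b$ boundary components. A \emph{curve} is an isotopy class of essential, non-peripheral simple closed curves, and a \emph{multicurve} is a set of disjoint curves. A maximal multicurve is a \emph{pants decomposition}, and its cardinality is the \emph{complexity} $\kappa(\Sigma)$.

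The vertices of $\pg(\Sigma)$ are the pants decompositions. Two of them are adjacent if they differ in exactly one curve, and the two curves exchanged meet once in a 1-holed torus or twice in a 4-holed sphere. This graph is connected \cite{HT}. We identify a set of vertices with the subgraph it spans.

For a multicurve $Q$, the \emph{stratum} $\pg_Q$ consists of the vertices containing $Q$. Its \emph{rank} is $\kappa(\Sigma)-|Q|$. Its \emph{support} is the union of the components of $\Sigma$ cut along $Q$ that are not pairs of pants, and we identify $\pg_Q$ with the pants graph of its support. Strata of rank 1 are called \emph{Farey graphs}. Each vertex lies in exactly $\kappa(\Sigma)$ of them. Any two of these meet only in that vertex, and they lie in a unique stratum of rank 2.

A stratum of rank 2 with disconnected support is the Cartesian \emph{product} of two Farey graphs. Otherwise its support is $S_{0,5}$ or $S_{1,2}$, and we call it \emph{irreducible}. If all components of $\Sigma$ have complexity at least 2, then every Farey graph $\pg_Q$ lies in an irreducible stratum: delete from $Q$ a curve in the boundary of the support.

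\subsection{Farey graphs.}

A Farey graph has \emph{coordinates} in $\mathbb{Q}\cup\{\infty\}$, in which reduced fractions $p/q$ and $r/s$ are adjacent when $|ps-qr|=1$. Any vertex can be placed at $\infty$, and its neighbours are then the integers. We call $p/q$ and $r/s$ \emph{opposite} if $|ps-qr|=2$. We will use the following standard facts.

Each edge lies in exactly two triangles, whose third vertices are opposite. Conversely, two opposite vertices have exactly two common neighbours, and these are adjacent. Two integers that differ by at least 3 have $\infty$ as their only common neighbour.

Any two triangles are joined by a \emph{chain} of triangles, each sharing an edge with the next. Hence an isomorphism of Farey graphs is determined by its values on a triangle. Also, up to permuting the colours, a Farey graph has exactly one proper 3-colouring, namely reduction modulo 2. Opposite vertices have the same colour. If the support is $S_{0,4}$, the colour of a curve records how it partitions the four boundary components.

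A \emph{polygon} is a non-empty finite union of triangles, any two of which are joined by a chain inside it. Every finite set of vertices of a Farey graph lies in a polygon.

\subsection{Collinear vertices.}

Two vertices of $\pg(\Sigma)$ are \emph{collinear} if they differ in at most one curve, that is, if they lie in a common Farey graph. The next lemma is essentially contained in \cite{aramayona} and \cite{HLM}.

\begin{lemma}
\label{corner}
(a) A vertex that is collinear with two distinct vertices of a Farey graph lies in that Farey graph.

(b) Let $u,w$ be non-collinear vertices that are both collinear with $v$, and let $T=u\cap w$. Then $\pg_T$ has rank 2, and each vertex collinear with both $u$ and $w$ consists of $T$, one curve of $u-T$ and one curve of $w-T$. If $\pg_T$ is irreducible, then $v$ is the only such vertex. If $\pg_T$ is a product, there is exactly one other.
\end{lemma}

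\begin{proof}
(a) Let the two vertices be $Q\cup\alpha$ and $Q\cup\alpha'$. Since $\alpha$ and $\alpha'$ intersect, the third vertex omits one of them. It therefore contains $Q$.

(b) We can write $v=T\cup\{\alpha,\beta\}$, $u=T\cup\{\alpha',\beta\}$ and $w=T\cup\{\alpha,\beta'\}$. The first assertion follows by counting curves. As $\alpha$ meets $\alpha'$ and $\beta$ meets $\beta'$, the only candidate other than $v$ is $z=T\cup\{\alpha',\beta'\}$. This is a vertex if $\pg_T$ is a product. If $\pg_T$ is irreducible, then $\beta$ is a boundary curve of the subsurface filled by $\alpha$ and $\alpha'$. Since $\beta'$ crosses $\beta$ and misses $\alpha$, it meets $\alpha'$.
\end{proof}

In the product case we call $(u,v,w,z)$ a \emph{rectangle}. Its \emph{parallel sides} $\{u,v\}$ and $\{z,w\}$ are given by the same two curves in the same subsurface. Thus one of them is an edge, or an opposite pair, exactly when the other is. The same goes for $\{v,w\}$ and $\{u,z\}$.

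By (a), every triangle lies in a unique Farey graph. Consequently, \emph{an edge-preserving map sends each polygon into a single Farey graph. If its domain contains an opposite pair together with both common neighbours, it sends that pair to two equal or opposite vertices.} We use this throughout.

A \emph{stratum map} is an isomorphism from a stratum onto a stratum of some pants graph. The restriction of an induced map to a stratum is an example. Stratum maps and their inverses preserve chains of triangles, and hence Farey graphs, collinearity and rank.

\section{Some objects in strata of rank 2}
\label{objects}

In this section we give conditions under which an edge-preserving map, defined on a finite part of a stratum of rank 2, extends to a stratum map. The target is always the pants graph of an arbitrary surface.

\subsection{Products.}

\begin{lemma}[Maps of products]
\label{product}
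Let $(x_0,y_0)$ be a vertex of a product stratum $F\times F'$. Let $X\subset F$ be a polygon containing $x_0$ and eight consecutive neighbours of $x_0$, and let $X'\subset F'$ be a polygon containing $y_0$. Let $\phi$ be an edge-preserving map on $X\times X'$ that agrees on $X\times\{y_0\}$ with a stratum map of $F\times\{y_0\}$.

(a) For each $y\in X'$, the map $\phi$ agrees on $X\times\{y\}$ with a stratum map of $F\times\{y\}$.

(b) If $\phi$ also agrees on $\{x_0\}\times X'$ with a stratum map of $\{x_0\}\times F'$, then $\phi$ extends to a stratum map of $F\times F'$.
\end{lemma}

\begin{proof}
Let $G$ be the image of $F\times\{y_0\}$ under the given stratum map. Choose corresponding coordinates on $F$ and $G$ with $x_0=\infty$ and $1,\dots,8\in X$. Let $y\in X'$ be adjacent to $y_0$, put $z=\phi(\infty,y)$, and let $G'$ be the Farey graph containing the edge from $\infty\in G$ to $z$. For $1\le n\le 8$, the vertex $\phi(n,y)$ is a common neighbour of $z$ and $n\in G$.

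Suppose $G'=G$. Then $z$ is an integer, and two consecutive integers $n,n+1\in\{1,\dots,8\}$ differ from $z$ by at least 3. Lemma \ref{corner}(a) gives $\phi(n,y)=\infty=\phi(n+1,y)$, which is impossible. If $G$ and $G'$ are distinct and lie in an irreducible stratum, Lemma \ref{corner}(b) gives the same contradiction. Therefore they span a product $G\times G'$. In it we write $\phi(x,y_0)=(x,z_0)$ and $z=(\infty,z_1)$.

Let $x,x',x''$ be a triangle of $X$ with $\phi(x,y)=(x,z_1)$. By Lemma \ref{corner}(b),
\[
\phi(x',y)\in\{(x',z_1),(x,z_0)\},\qquad \phi(x'',y)\in\{(x'',z_1),(x,z_0)\}.
\]
These two images are adjacent, which forces the first option in both cases. Following chains of triangles, we get $\phi(x,y)=(x,z_1)$ for all $x\in X$.

Part (a) follows by induction along paths in $X'$. In (b), the graph $G'$ is, at every step, the image of the stratum map of $\{x_0\}\times F'$. The same induction then shows that $\phi$ agrees with the product of the two stratum maps.
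\end{proof}

\subsection{Equators and admissible tuples.}

Let $R$ be an irreducible stratum. We describe it using a sphere with five marked points. An \emph{arc} is an embedded arc that joins two distinct marked points and avoids the others, considered up to isotopy. Disjoint arcs have no common endpoint. Two arcs are \emph{contiguous at $m$} if they can be drawn so that they meet only in a common endpoint $m$.

Curves on $S_{0,5}$ correspond to arcs, by taking the boundary of a regular neighbourhood. So do curves on $S_{1,2}$, through the hyperelliptic double cover (see \cite{luo}, Lemma 2.1). In that case four of the marked points are branch points, and the fifth, which we call \emph{special}, is the image of the boundary. Arcs ending at the special point correspond to separating curves, and homeomorphisms of the marked sphere that fix the special point lift to $S_{1,2}$. For $S_{0,5}$ there is no special point.

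In both cases the vertices of $R$ are the unordered pairs $\alpha\beta$ of disjoint arcs. If $\alpha,\alpha'$ are disjoint from $\gamma$ and contiguous at $m$, then
\[
\text{$\gamma\alpha$ and $\gamma\alpha'$ are adjacent if $m$ is not special, and opposite if it is.}
\]
Indeed, if $m$ is not special, the corresponding curves meet once in a 1-holed torus or twice in a 4-holed sphere. If $m$ is special, they meet four times in a 4-holed sphere.

An \emph{equator} $E$ is an embedded circle through the five marked points, up to isotopy. Label these points in order by $\Z/5$, so that the special point, if there is one, is $0$. Let $s_i$ be the \emph{side} of $E$ joining $i+2$ to $i+3$. We also write $E$ for the cyclic sequence of vertices
\[
(s_0s_2,\ s_2s_4,\ s_4s_1,\ s_1s_3,\ s_3s_0).
\]
Consecutive terms are adjacent, except that $s_3s_0$ and $s_0s_2$ are opposite when the support is $S_{1,2}$. Every vertex of $R$ lies on some equator.

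A \emph{closed $n$-tuple} is a cyclic sequence of $n$ vertices, possibly with repetitions, in which consecutive terms are collinear. A closed 5-tuple is \emph{admissible} if no two non-consecutive terms are collinear, and \emph{degenerate} otherwise. Equators are admissible. The converse follows from the structure lemma for admissible tuples in \cite{aramayona} and a lemma of Luo; we include the argument.

\begin{lemma}
\label{tuples}
Every admissible 5-tuple is an equator of an irreducible stratum.
\end{lemma}

\begin{proof}
Let the tuple be $(u_1,\dots,u_5)$. Write $u_1=T\cup\{\alpha,\beta\}$, $u_2=T\cup\{\alpha',\beta\}$ and $u_3=T\cup\{\alpha',\beta'\}$. If $T\not\subset u_4$, then $u_4$ contains $\alpha'$ and $\beta'$, and hence neither $\alpha$ nor $\beta$. It then differs from $u_1$ in three curves, although both are collinear with $u_5$. So $T\subset u_4$, and likewise $T\subset u_5$.

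The pairs $u_i-T$ now form a cycle of five distinct curves, each disjoint from the next. As 5 is odd, these cannot alternate between two components of the support, so $\pg_T$ is irreducible. Non-consecutive curves of the cycle intersect, since the support contains no three disjoint curves. Lemma 4.2 of \cite{luo} states that, in such a cycle on $S_{0,5}$, non-consecutive curves intersect exactly twice. This means that their arcs are contiguous, so the five arcs form an equator.
\end{proof}

Given an equator $E$, let $d_i^+$ and $d_i^-$ be the arcs joining $i-1$ to $i+1$ in its two hemispheres. The reflection $\rho_E$ in $E$ acts on $R$; it fixes each $s_i$ and exchanges $d_i^+$ with $d_i^-$. These fifteen arcs form 25 vertices, namely
\[
s_is_{i+2},\qquad s_id_i^{\epsilon},\qquad d_i^{\epsilon}d_{i+1}^{-\epsilon}\qquad (i\in\Z/5,\ \epsilon=\pm).
\]
The \emph{block} $B(E)$ consists of these vertices, together with both common neighbours of each pair $\gamma\alpha,\gamma\alpha'$ among them for which $\alpha,\alpha'$ are contiguous at the special point. One of the two common neighbours is always among the 25. Indeed, $\alpha$ and $\alpha'$ belong to a triple of pairwise contiguous arcs disjoint from $\gamma$. This is $\{s_{i+2},s_{i-2},d_i^{\pm}\}$ if $\gamma=s_i$, and $\{s_i,d_{i+1}^{-\epsilon},d_{i-1}^{-\epsilon}\}$ if $\gamma=d_i^\epsilon$. Note that an edge-preserving map on $B(E)$ sends $E$ to a closed 5-tuple.

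\begin{lemma}[Blocks do not fold]
\label{block}
Let $\phi$ be an edge-preserving map on $B(E)$ such that $\phi(E)$ is admissible.

(a) Some induced map of $R$ agrees with $\phi$ on $E$.

(b) If a stratum map $\iota$ of $R$ agrees with $\phi$ on $E$, then $\phi=\iota$ or $\phi=\iota\circ\rho_E$ on $B(E)$.
\end{lemma}

\begin{proof}
(a) By Lemma \ref{tuples}, $\phi(E)$ is an equator of an irreducible stratum $R'$. The edges of $E$ go to edges, and its opposite pair, if there is one, goes to an opposite pair. Hence $R$ and $R'$ have homeomorphic supports. The correspondence between the sides of the two equators is realised by a homeomorphism of marked spheres. This respects the special points, since they are determined by the opposite pairs, and so it gives the required map.

(b) Identify $R$ with $\iota(R)$, so that $\phi$ fixes the vertices of $E$. By Lemma \ref{corner}, any vertex collinear with two distinct vertices of $R$ lies in $R$.

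We claim that $\phi(s_id_i^\epsilon)\in\{s_id_i^+,s_id_i^-\}$. Unless the support is $S_{1,2}$ and $i=\pm1$, these two vertices are exactly the common neighbours of $s_is_{i+2}$ and $s_is_{i-2}$, and the claim is clear. In the remaining case we may assume $i=1$, by the symmetry $j\mapsto -j$ of the labels. In the Farey graph of vertices containing $s_1$, take coordinates with $s_1s_4=\infty$, $s_1s_3=0$ and $s_1d_1^\pm=\pm2$. The image of $s_1d_1^\epsilon$ is adjacent to $\infty$, and is equal or opposite to $0$. So it is $0$ or $\pm2$. If it were $0$, then $\phi(d_1^\epsilon d_2^{-\epsilon})$ would be collinear with $s_1s_3$ and with one of $s_2d_2^\pm$. By Lemma \ref{corner}(b), one of $s_1,s_3$ would be disjoint from one of $s_2,d_2^\pm$. But the former have endpoints $\{3,4\}$ and $\{0,1\}$, and the latter have endpoints $\{4,0\}$ and $\{1,3\}$. This proves the claim.

We may therefore write $\phi(s_id_i^\epsilon)=s_id_i^{\eta(i,\epsilon)\epsilon}$, with $\eta(i,\epsilon)=\pm$. The vertex $\phi(d_i^\epsilon d_{i+1}^{-\epsilon})$ is collinear with $\phi(s_id_i^\epsilon)$ and with $\phi(s_{i+1}d_{i+1}^{-\epsilon})$, so it consists of one arc from each. Now $s_i$ meets $s_{i+1}$ and $d_{i+1}^\pm$, while $s_{i+1}$ meets $d_i^\pm$. Hence
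\[
\phi(d_i^\epsilon d_{i+1}^{-\epsilon})=d_i^{\eta(i,\epsilon)\epsilon}\,d_{i+1}^{-\eta(i+1,-\epsilon)\epsilon}.
\]
The two arcs on the right are disjoint only if $\eta(i,\epsilon)=\eta(i+1,-\epsilon)$. Since 5 is odd, the permutation $(i,\epsilon)\mapsto(i+1,-\epsilon)$ is a single 10-cycle, and so $\eta$ is constant.

Thus, after precomposing with $\rho_E$ if necessary, $\phi$ fixes the 25 vertices. It then permutes the two common neighbours of each opposite pair used in defining $B(E)$, because these neighbours are adjacent. It fixes one of them, and hence both.
\end{proof}

Two equators are \emph{neighbours} if one is the image of the other under a half twist about one of its sides. (The half twist is performed on the marked sphere, and may move the special point.) The half twists about $s_i$ replace $s_{i-1},s_{i+1}$ by $d_{i+2}^{\pm},d_{i-2}^{\mp}$, so $B(E)$ contains all neighbours of $E$. The half twists about the sides of $E$ generate the orientation-preserving mapping class group of the marked sphere \cite{FM}, which acts transitively on equators. Hence any two equators are joined by a sequence of neighbours.

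A \emph{patch} is the subgraph spanned by the blocks of a finite set of equators that is connected under the neighbour relation. We call these the \emph{equators of the patch}. A statement holds for \emph{large patches} if it holds whenever this set contains a certain finite set of equators. Such patches exist, and they exhaust $R$.

\begin{lemma}
\label{patch}
Let $\phi$ be an edge-preserving map on a patch $W$, and let $E$ be an equator of $W$. A stratum map that agrees with $\phi$ on $B(E)$ agrees with it on $W$. In particular, if $\phi(E)$ is admissible, then $\phi$ extends to an induced map of $R$.
\end{lemma}

\begin{proof}
Suppose that $\phi=\iota$ on $B(E)$, and let $E'$ be an equator of $W$ that is a neighbour of $E$. Since $E'\subset B(E)$, Lemma \ref{block}(b) shows that $\phi$ equals $\iota$ or $\iota\circ\rho_{E'}$ on $B(E')$. The second option is excluded, because $E\subset B(E')$ and $\rho_{E'}$ moves a vertex of $E$. The first assertion follows by induction, and the second then follows from Lemma \ref{block}.
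\end{proof}

A \emph{frame} of a stratum at a vertex $u$ is a union of triangles containing $u$, one from each Farey graph of the stratum through $u$.

\begin{lemma}
\label{frame}
Let $R$ be any stratum of rank 2 and let $\Lambda$ be a frame of $R$. A stratum map $\iota$ of $R$ is determined by its values on $\Lambda$. Its image is $\pg_T$, where $T=\bigcap_{v\in\Lambda}\iota(v)$.
\end{lemma}

\begin{proof}
The last assertion holds because $\iota(\Lambda)$ is a frame of $\iota(R)$. Let $\Lambda$ be based at $u$, and let $\iota'$ be a stratum map that agrees with $\iota$ on $\Lambda$. Then $\iota'=\iota$ on both Farey graphs through $u$.

If $R$ is a product, every other vertex is the fourth corner of a rectangle whose other three corners lie in these two Farey graphs. So $\iota'=\iota$ by Lemma \ref{corner}(b).

If $R$ is irreducible, take an equator $E$ through $u$. By Lemma \ref{tuples}, $\iota(E)$ and $\iota'(E)$ are equators of $\pg_T$. They share three consecutive vertices, hence four sides, and four sides of an equator determine the fifth. By Lemma \ref{block}(b), $\iota'$ equals $\iota$ or $\iota\circ\rho_E$ on $B(E)$. The second option is excluded, since the Farey graphs through $u$ contain vertices of the form $s_id_i^\pm$. Now apply Lemma \ref{patch}.
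\end{proof}

\subsection{The 2-holed torus.}

When the support is $S_{1,2}$, all equators may degenerate at once. We show that this cannot happen if the map is injective on a suitable part of one Farey graph.

\begin{lemma}
\label{fan}
Let $R$ have support $S_{1,2}$, and let $bx$ be a vertex of $R$ whose two curves are non-separating in the support. Let $F\subset R$ be the Farey graph of vertices containing $b$. If $W$ is a large patch, then every edge-preserving map on $W$ that is injective on the neighbours of $bx$ in $F\cap W$ extends to an induced map of $R$.
\end{lemma}

Observe that every Farey graph in $R$ with support $S_{0,4}$ can play the role of $F$, and that every vertex of $R$ lies in such a Farey graph.

\begin{proof}
Choose an equator $E_0$ with $s_4=b$ and $s_1=x$, and put $t=s_3$, $c_0=s_0$ and $\sigma_0=s_2$. Let $E_n,c_n,\sigma_n$ be the images of $E_0,c_0,\sigma_0$ under the $n$-th power of a half twist about $x$. Thus
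\[
E_n=(c_n\sigma_n,\ \sigma_nb,\ bx,\ xt,\ tc_n),
\]
where the first and last terms are opposite. The vertices $xt,tc_n,tc_{n+1}$ form a triangle. The half twist lifts to the Dehn twist about $x$, so $F$ has coordinates in which $bx=\infty$ and $\sigma_nb=2n$.

Let $W$ be a patch that has $E_0,\dots,E_7$ among its equators and contains $0,1,\dots,14\in F$. Let $\phi$ be as in the statement. By Lemma \ref{patch}, it suffices to reach a contradiction from the assumption that $\phi(E_0),\dots,\phi(E_7)$ are all degenerate.

The polygon $\{\infty,0,\dots,14\}$ is mapped injectively into a Farey graph $G$. We choose coordinates on $G$ in which this map is the identity. Write
\[
\phi(E_n)=(r_n,\ 2n,\ \infty,\ p,\ q_n).
\]
Consecutive terms are adjacent, except that $q_n$ and $r_n$ are equal or opposite. The triangles $p,q_n,q_{n+1}$ all lie in one Farey graph $G'$. We will obtain a contradiction either directly, or by finding $n$ such that $q_n$ and $q_{n+1}$ have the same colour in $G'$.

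\medskip

\noindent{\bf Case 1.} \emph{$p\in G$.} Then $p$ is an integer, and two consecutive values of $n\in\{0,\dots,7\}$ satisfy $|2n-p|\ge5$. Let $n$ be either of them.

Suppose $G'\ne G$. Then $q_n$ and $2n$ are not collinear, and both are collinear with $p$ and with $r_n$. Also $r_n\neq p$, since $r_n$ is adjacent to $2n$. So $(q_n,p,2n,r_n)$ is a rectangle. Its side $\{q_n,r_n\}$ is an opposite pair while the parallel side $\{p,2n\}$ is not, a contradiction.

Hence $G'=G$. As $q_n\neq 2n$, Lemma \ref{corner}(a) gives $r_n\in G$. We can thus write $q_n=(pk+1)/k$ and $r_n=(2nl+1)/l$ with $k,l\in\Z$, and
\[
|(p-2n)kl+l-k|\in\{0,2\}.
\]
If $kl\ne0$, the left side is at least $5|kl|-|k|-|l|\ge3$. So $kl=0$, and it follows that $k$ is even. Therefore $q_n$ has the colour of $\infty$ for two consecutive values of $n$, a contradiction.

\medskip

\noindent{\bf Case 2.} \emph{$p\notin G$.} Then $p$ and $2n$ are not collinear. The vertices collinear with both are $\infty$ and, if it exists, the fourth corner $w_n$ of a rectangle $(2n,\infty,p,w_n)$. We claim that $q_n$ is equal or opposite to one of these vertices. Since $\phi(E_n)$ is degenerate, one of the following holds.
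\begin{itemize}
\item $q_n$ is collinear with $2n$. Then $q_n\in\{\infty,w_n\}$.
\item $r_n$ is collinear with $p$. Then $r_n\in\{\infty,w_n\}$.
\item $r_n$ is collinear with $\infty$ but not with $p$. Then $q_n=\infty$. Otherwise $(r_n,\infty,p,q_n)$ would be a rectangle, with $\{q_n,r_n\}$ parallel to the edge $\{p,\infty\}$.
\item $q_n$ is collinear with $\infty$ but not with $2n$. Then $r_n=\infty$. Otherwise $(q_n,\infty,2n,r_n)$ would be a rectangle, with $\{q_n,r_n\}$ parallel to the edge $\{\infty,2n\}$.
\end{itemize}
This proves the claim. Let $z_n\in\{\infty,w_n\}$ be equal or opposite to $q_n$. It is collinear with $p$ and $q_n$, so it lies in $G'$, where it has the colour of $q_n$.

If $\infty\in G'$, then $z_n=\infty$ for all $n$, because $w_n$ is not collinear with $\infty$. Otherwise $z_n=w_n$ for all $n$. In that case $G'$ is the parallel copy of $G$ through $p$, and $w_n$ is the copy of the even integer $2n$. Either way, all the $q_n$ have the same colour, a contradiction.
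\end{proof}

\section{Three-colourings}
\label{colourings}

All colourings in this section are proper.

\begin{lemma}
\label{colour}
The graph $\pg(S_{1,2})$ is 3-colourable. The graphs $\pg(S_{0,5})$ and $\pg(S_{2,0})$ are not.
\end{lemma}

\begin{proof}
\emph{The 2-holed torus.} Regard it as a torus with two marked points $p,q$. The non-separating curves in a vertex $v$ have a common slope. Let $s(v)\in\Z/3$ be the colour of this slope in the Farey graph of the torus. Orient all curves of each given slope coherently, and fix an arc $\lambda$ from $p$ to $q$.

If $v$ contains a separating curve, put $e(v)=0$. Otherwise $v$ cuts the torus into two annuli, one containing $p$ and the other $q$. Then exactly one curve of $v$ crosses $\lambda$ an odd number of times. Put $e(v)=1$ if the annulus to the left of that curve contains $p$, and $e(v)=-1$ if it contains $q$.

We check that $s+e$ is a colouring. A move that fixes a separating curve keeps $e=0$ and changes $s$. A move that fixes a non-separating curve $a$ preserves $s$, and changes the partition of the four holes in the complement of $a$. For fixed $a$, the three partitions correspond bijectively to the three values of $e$. So this move changes $e$.

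\medskip

\emph{The 5-holed sphere.} Suppose that a 3-colouring is given. For an arc $\alpha$ and a marked point $m\notin\alpha$, let $\pi_\alpha(m)$ be the colour of any vertex $\alpha\beta$ with $m\notin\beta$. By uniqueness of the colouring of a Farey graph, $\pi_\alpha$ is a well-defined bijection from the three marked points off $\alpha$ to the colours. If $\alpha,\beta$ are disjoint and miss $m$, then $\pi_\alpha(m)=\pi_\beta(m)$.

Let $\alpha,\alpha'$ be distinct arcs with the same endpoints and disjoint interiors. We claim that $\pi_\alpha=\pi_{\alpha'}$. Add a third such arc $\alpha''$, so that the discs between $\alpha,\alpha'$, between $\alpha,\alpha''$ and between $\alpha',\alpha''$ contain one marked point each, say $k$, $l$ and $m$ respectively. Some arc from $l$ to $m$ is disjoint from both $\alpha$ and $\alpha'$, so $\pi_\alpha(k)=\pi_{\alpha'}(k)$. In the same way $\pi_\alpha(l)=\pi_{\alpha''}(l)$ and $\pi_{\alpha'}(m)=\pi_{\alpha''}(m)$. These three colours are distinct, since any two of them are values of one bijection at different points. It follows that the three bijections coincide.

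Now fix an equator. By the claim, $\pi_{d_i^+}=\pi_{d_i^-}$. So, for the fifteen arcs $s_i,d_i^\pm$, the bijection $\pi_\alpha$ depends only on the endpoints of $\alpha$. Any two disjoint pairs of marked points are the endpoints of two disjoint arcs among these. We obtain a proper 3-colouring of the edges of the graph whose vertices are the 2-element subsets of $\Z/5$ and whose edges join disjoint subsets. This is the Petersen graph, which is well known to have no such edge colouring.

\medskip

\emph{The closed surface of genus 2.} Suppose that a 3-colouring is given. Arcs on the sphere with six marked points lift, under the hyperelliptic cover, to non-separating curves. Contiguous arcs lift to curves meeting once. For disjoint arcs $\alpha,\beta$, let $c(\alpha,\beta)$ be the colour of any vertex formed by their lifts and a separating curve. This is well defined, since all these separating curves give the same partition of the boundary of the complementary 4-holed sphere. For arcs $\beta,\beta'$ disjoint from $\alpha$, we have three rules.

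\begin{enumerate}
\item[(i)] \emph{If $\beta,\beta'$ are contiguous, then $c(\alpha,\beta)\ne c(\alpha,\beta')$.} To see this, take as separating curve the boundary of the 1-holed torus filled by their lifts.
\item[(ii)] \emph{If $\beta,\beta'$ have the same endpoints and disjoint interiors, then $c(\alpha,\beta)=c(\alpha,\beta')$.} Indeed, join a common endpoint to the two remaining marked points by arcs $\delta,\delta'$ that miss $\alpha$ and are contiguous with each other, with $\beta$ and with $\beta'$. By (i), both values differ from the two distinct colours $c(\alpha,\delta)$ and $c(\alpha,\delta')$.
\item[(iii)] \emph{If $\beta,\beta'$ are disjoint, then $c(\alpha,\beta)=c(\alpha,\beta')$.} Indeed, $\beta,\beta'$ are disjoint edges of a complete graph $K_4$ embedded in the complement of $\alpha$. By (i), $c(\alpha,\cdot)$ is a proper 3-colouring of its edges. In such a colouring of $K_4$, disjoint edges have the same colour.
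\end{enumerate}

Place the six points on a great circle. For a pair $a$ of them, let $a^\pm$ be the chords joining them in the two hemispheres. Of the 15 perfect matchings of the six points, all but one contain two pairs that are unlinked on the circle. Each of these 14 matchings $M$ can be drawn with three disjoint chords. By (iii), $c$ takes the same value on any two chords of the drawing. By (ii), applied to two unlinked pairs of $M$, this value does not depend on the drawing. Call it $c(M)$.

We have $c(M)=c(a^+,b^-)$ for all distinct $a,b\in M$. If $a,b$ are unlinked, this follows from (ii). If they are linked, then any drawing of $M$, or else its mirror image, uses $a^+$ and $b^-$. Suppose now that two of the 14 matchings, $M\neq M'$, share a pair $a$. Choose other pairs $b\in M$ and $b'\in M'$. Then $b^-$ and $b'^-$ are contiguous, so $c(M)\neq c(M')$ by (i).

View the matchings as involutions in the symmetric group on six letters. Two distinct ones commute exactly when they share a pair. An outer automorphism of this group takes them to the transpositions. So we have coloured 14 edges of $K_6$ with three colours, in such a way that disjoint edges have different colours. Each colour class then lies in a star or in a triangle. Three stars cover at most 12 edges, and if a triangle occurs then at most $5+5+3=13$ edges are covered. This is a contradiction.
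\end{proof}

To use this we need the theorem of Hatcher, Lochak and Schneps \cite{HLS,hatcher}. It states that the pants graph of a connected surface becomes simply connected when 2-cells are attached along triangles, squares of commuting moves, certain pentagons in strata with support $S_{0,5}$, and certain hexagons in strata with support $S_{1,2}$. In our terms, each of these pentagons is an equator. Each of the hexagons is an equator with a common neighbour of its opposite pair inserted.

\begin{lemma}[Some equator survives]
\label{survive}
Let $R$ be a stratum with support $S_{0,5}$ or $S_{2,0}$. There are equators $E_1,\dots,E_m$ of irreducible strata in $R$, and a finite set $Y\subset R$ containing their blocks, such that every edge-preserving map from $Y$ to a pants graph sends some $E_j$ to an admissible tuple.
\end{lemma}

\begin{proof}
By Lemma \ref{colour} and compactness (the de Bruijn--Erd\H{o}s theorem), some finite subgraph $K\subset R$ is not 3-colourable. Choose finitely many of the above 2-cells so that every 1-cycle in $K$ is an integer combination of their boundaries. Let $E_1,\dots,E_m$ be the equators of the pentagons and hexagons among them. Let $Y$ consist of $K$, the vertices of the chosen cells, and the blocks $B(E_j)$.

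Let $\phi:Y\to\pg(\Sigma_2)$ be edge-preserving. For each isotopy class of subsurface $V\subset\Sigma_2$ that supports a Farey graph, choose a colouring $c_V:\pg(V)\to\Z/3$. For distinct collinear vertices $u=Q\cup\alpha$ and $v=Q\cup\beta$, put
\[
\omega(u,v)=c_V(\beta)-c_V(\alpha),
\]
where $V$ is the support of $\pg_Q$. Put also $\omega(u,u)=0$. Then $\omega$ is antisymmetric, and it is non-zero on every edge.

The sum of $\omega$ around a closed 3-tuple is zero, by Lemma \ref{corner}(a). A closed 4-tuple either splits along a collinear diagonal into two closed 3-tuples, or is a rectangle, in which case parallel sides cancel. So the sum around it is zero too. The same then holds for a degenerate 5-tuple, which splits into a closed 3-tuple and a closed 4-tuple.

Suppose that every $\phi(E_j)$ is degenerate. Then $\phi^*\omega$ sums to zero around each chosen cell. For a hexagon we use here that the two edges at the inserted vertex are mapped into one Farey graph, so that the sum equals the sum around $\phi(E_j)$. Hence $\phi^*\omega$ vanishes on all cycles of $K$. There is therefore a function $f:K\to\Z/3$ with $f(v)-f(u)=\omega(\phi(u),\phi(v))\neq0$ for every edge $uv$. This is a 3-colouring of $K$, a contradiction.
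\end{proof}

Combining this with Lemma \ref{patch}, we obtain:

\begin{corollary}
\label{sphere}
If $R$ has support $S_{0,5}$, then every edge-preserving map on a large patch of $R$ extends to an induced map of $R$. \qed
\end{corollary}

\section{Proof of Theorem A}
\label{proofA}

In this section and the next, $\Sigma_1$ and $u_0$ are as in Theorem C. A \emph{partial map} is an edge-preserving map from a set of vertices of $\pg(\Sigma_1)$ to the pants graph of any surface. If $\Sigma_1$ has a 2-holed torus component, and only then, we also require it to be injective on the neighbours of $u_0$ in its domain.

A statement holds for \emph{large} partial maps if there is a finite set $Y\subset\pg(\Sigma_1)$ such that it holds for every partial map whose domain contains $Y$. A stratum $R$ is \emph{controlled} if, for each finite set $X\subset R$, every large partial map agrees on $X$ with some stratum map of $R$. Farey graphs contained in a controlled stratum are controlled. The main step is the following.

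\begin{proposition}
\label{control}
Every stratum of rank 2 in $\pg(\Sigma_1)$ is controlled.
\end{proposition}

\begin{proof}
Strata with support $S_{0,5}$ are controlled, by Corollary \ref{sphere}. We treat the others in three claims. Given a class $\mathcal C$ of partial maps, we say that a stratum is \emph{$\mathcal C$-controlled} if the condition above holds for the maps in $\mathcal C$.

\medskip

\noindent{\bf Claim I.} \emph{If $R$ has support $S_{1,2}$ and contains a $\mathcal C$-controlled Farey graph $F$ with support $S_{0,4}$, then $R$ is $\mathcal C$-controlled.}

\smallskip

\noindent\emph{Proof.} Given a finite set $X\subset R$, take a patch $W\supset X$ to which Lemma \ref{fan} applies. Large maps in $\mathcal C$ are defined on $W$ and injective on $F\cap W$. So they agree on $W$ with an induced map of $R$. $\diamond$

\medskip

\noindent{\bf Claim II.} \emph{Every stratum $R$ with support $S_{1,2}$ is controlled.}

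\smallskip

\noindent\emph{Proof.} Let $C$ be the component of $\Sigma_1$ that contains the support of $R$.

Suppose first that $C$ is neither $S_{1,2}$ nor $S_{2,0}$. Let $\pg_Q\subset R$ be a Farey graph whose support $V$ is a 4-holed sphere. Since $C$ cannot be obtained by gluing boundary components of $V$ to each other, some curve of $Q$ has $V$ on one side and a pair of pants on the other. Deleting this curve gives a stratum with support $S_{0,5}$ that contains $\pg_Q$. Hence $\pg_Q$ is controlled, and Claim I applies.

Suppose next that $C=S_{2,0}$, and let $\widehat R\supset R$ be the stratum with support $C$. Its irreducible strata are the sets $R_\alpha$ of vertices of $\widehat R$ containing a given non-separating curve $\alpha\subset C$. They all have support $S_{1,2}$. If $\alpha,\beta$ are distinct and disjoint, then $R_\alpha\cap R_\beta$ is a Farey graph with support $S_{0,4}$. Any two non-separating curves on $C$ are joined by a sequence of non-separating curves, each disjoint from the next \cite{FM}. So, by Claim I, if one $R_\alpha$ is $\mathcal C$-controlled then all of them are.

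Take equators $E_1,\dots,E_m$ in $\widehat R$ as in Lemma \ref{survive}, and let $\mathcal C_j$ be the class of partial maps that send $E_j$ to an admissible tuple. By Lemma \ref{patch}, the irreducible stratum containing $E_j$ is $\mathcal C_j$-controlled, and hence so is $R$. Every large partial map belongs to one of the finitely many classes $\mathcal C_j$. Therefore $R$ is controlled.

Finally, suppose that $C=S_{1,2}$. The strata with support $C$ are indexed by the pants decompositions $w$ of $\Sigma_1-C$; call them $R_w$. Let $b$ be a curve of $u_0$ in $C$, and let $F_w\subset R_w$ be the Farey graph of vertices containing $b$. The stratum $R_w$ through $u_0$ is controlled, by Lemma \ref{fan} and the injectivity requirement. If $w,w'$ are adjacent, then $F_w$ and $F_{w'}$ are parallel Farey graphs in a product stratum. By Lemma \ref{product}(a), if one of them is controlled then so is the other. By connectivity all the $F_w$ are controlled, and by Claim I so are all the $R_w$. $\diamond$

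\medskip

\noindent{\bf Claim III.} \emph{Every product stratum is controlled.}

\smallskip

\noindent\emph{Proof.} Each Farey graph lies in an irreducible stratum, and so is controlled. Now apply Lemma \ref{product}(b). $\diamond$
\end{proof}

\begin{proof}[\bf Proof of Theorem A and of the first half of Theorem C]
The given map $\phi$ is a partial map whose domain contains every finite set. Any two edges at a vertex of $\pg(\Sigma_1)$ lie in a common stratum of rank 2. By Proposition \ref{control}, $\phi$ is injective on their union. So $\phi$ is locally injective, and it is induced by Theorem \ref{javier}.
\end{proof}

We record a consequence, which includes the sharpness of Theorem A.

\begin{corollary}
\label{sharp}
Let $\Sigma$ be a surface whose components all have positive complexity. Every edge-preserving self-map of $\pg(\Sigma)$ is an automorphism if and only if no component of $\Sigma$ is $S_{0,4}$, $S_{1,1}$ or $S_{1,2}$. If $\Sigma$ is connected, this holds if and only if $\pg(\Sigma)$ is not 3-colourable.
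\end{corollary}

\begin{proof}
If there is no such component, then an edge-preserving self-map is induced, by Theorem A. Its multicurve $Q$ is empty, so it comes from a homeomorphism. On the other hand, if $\pg(C)$ is 3-colourable for some component $C$, then $\pg(C)$ maps onto one of its triangles. Taking the product with the identity on the other factors gives an edge-preserving self-map of $\pg(\Sigma)$ that is not injective. Finally, the pants graphs of the three listed surfaces are 3-colourable: two are Farey graphs, and the third is covered by Lemma \ref{colour}.
\end{proof}

\section{Proof of Theorem B}
\label{proofB}

Fix a frame $\Lambda_0$ of $\pg(\Sigma_1)$ at $u_0$. We first show that a large partial map is induced on any prescribed finite set. We then construct finite sets on which this propagates to the whole domain.

\begin{lemma}
\label{relative}
For each finite set $X\subset\pg(\Sigma_1)$, every large partial map agrees on $X$ with an induced map of $\pg(\Sigma_1)$.
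\end{lemma}

\begin{proof}
For a partial map $\phi$ defined on $\Lambda_0$, put $Q_\phi=\bigcap_{v\in\Lambda_0}\phi(v)$. By Proposition \ref{control}, a large $\phi$ sends the triangles of $\Lambda_0$ into distinct Farey graphs. Then $\pg_{Q_\phi}$ has rank $\kappa(\Sigma_1)$, and $\phi(\Lambda_0)$ is a frame of it.

\medskip

\noindent{\bf Claim.} \emph{For each vertex $v$, all large partial maps $\phi,\psi$ satisfy:}
\begin{enumerate}
\item[(i)] $Q_\phi\subset\phi(v)$;
\item[(ii)] \emph{if $\phi,\psi$ have the same target and agree on $\Lambda_0$, then $\phi(v)=\psi(v)$.}
\end{enumerate}

\noindent\emph{Proof.} This is clear for $v\in\Lambda_0$. Suppose that it holds for the vertices of a frame $\Lambda$ at $u$. Let $R$ be a stratum of rank 2 through $u$, and let $v\in R$. By Proposition \ref{control}, large partial maps agree on $(\Lambda\cap R)\cup\{v\}$ with stratum maps of $R$. By Lemma \ref{frame}, the claim holds for $v$. If $u'$ is adjacent to $u$, then every Farey graph through $u'$ lies in such an $R$. So the claim holds on a frame at $u'$, and we conclude by connectivity. $\diamond$

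\medskip

Suppose that the lemma fails for $X$. Then there are partial maps $\phi_k$ such that every vertex lies in the domain of all but finitely many of them, and no $\phi_k$ agrees on $X$ with an induced map. Restrict $\phi_k$ to the vertices that it maps into $\pg_{Q_{\phi_k}}$, and regard it as a map to the pants graph of the support of that stratum. The first property of the sequence persists by (i). The second persists because a composition of induced maps is induced.

After discarding finitely many terms, each target surface has complexity $\kappa(\Sigma_1)$ and has no component that is a pair of pants. There are finitely many such surfaces, and each has finitely many frames up to homeomorphism. Indeed, it has finitely many pants decompositions $u$ up to homeomorphism. Moreover, the Dehn twist about a curve of $u$ translates the neighbours of $u$ in one Farey graph, and fixes the other Farey graphs through $u$ pointwise. Passing to a subsequence and composing with homeomorphisms, we may therefore assume that the $\phi_k$ have a common target and agree on $\Lambda_0$.

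By (ii), the sequence $\phi_k(v)$ is eventually constant for each $v$. The limit is a partial map defined on all of $\pg(\Sigma_1)$, so it is induced, by Section \ref{proofA}. It agrees with $\phi_k$ on $X$ for all large $k$, a contradiction.
\end{proof}

Let $X_0$ be the union of $\Lambda_0$ and of one equator from each of the finitely many irreducible strata through $u_0$. Call a finite set $D\supset X_0$ \emph{determined} if every edge-preserving map on $D$ that agrees on $X_0$ with an induced map $\iota$ of $\pg(\Sigma_1)$ agrees with $\iota$ on all of $D$. The set $X_0$ is determined, and so is any finite union of determined sets.

\begin{lemma}
\label{determined}
Every vertex of $\pg(\Sigma_1)$ lies in a determined set.
\end{lemma}

\begin{proof}
Let $U$ be the union of all determined sets. It has the following closure property.
\begin{enumerate}
\item[$(*)$] Let $W$ be finite. Suppose that, whenever an edge-preserving map $\phi$ on $W$ agrees with an induced map $\iota$ on $W\cap U$, it agrees with $\iota$ on $W$. Then $W\subset U$.
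\end{enumerate}
Indeed, $W\cap U$ lies in a determined set $D$, and then $D\cup W$ is determined. Below, $\phi$ and $\iota$ denote maps as in $(*)$.

Let $R$ be an irreducible stratum through $u_0$, and let $W$ be a large patch of $R$. Since $\phi=\iota$ on the chosen equator of $R$, Lemma \ref{patch} shows that $\phi$ extends to a stratum map of $R$. This agrees with $\iota$ on $\Lambda_0\cap R$, so it equals $\iota|_R$ by Lemma \ref{frame}. Thus $W\subset U$, and hence $R\subset U$. In particular, $U$ contains all Farey graphs through $u_0$.

Now suppose that $U$ contains all Farey graphs through a vertex $u$, and let $R$ be a stratum of rank 2 through $u$. If $R$ is a product, let $W$ be a product of two large polygons. Otherwise let $W$ be a large patch. In either case we may assume that $W$ contains a frame of $R$ at $u$. Then $\phi$ extends to a stratum map of $R$. For a product this is Lemma \ref{product}(b), and for support $S_{0,5}$ it is Corollary \ref{sphere}. For support $S_{1,2}$ it is Lemma \ref{fan}, because some Farey graph $F\subset R$ through $u$ has support $S_{0,4}$, and $\phi=\iota$ is injective on $F\cap W$. By Lemma \ref{frame} the extension is $\iota|_R$. As these sets $W$ exhaust $R$, we get $R\subset U$.

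Every Farey graph through a neighbour of $u$ lies in such an $R$. Since $\pg(\Sigma_1)$ is connected, $U$ contains every vertex.
\end{proof}

\begin{proof}[\bf Proof of Theorem B and of the second half of Theorem C]
By Lemma \ref{relative}, there is a finite set $Y$ such that every partial map whose domain contains $Y$ agrees on $X_0$ with an induced map. By Lemma \ref{determined}, there are determined sets $X_1\subset X_2\subset\cdots$ that contain $Y$ and exhaust $\pg(\Sigma_1)$. A partial map with domain $X_n$ agrees on $X_0$ with an induced map. Since $X_n$ is determined, the two maps agree on all of $X_n$.
\end{proof}

\end{document}
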